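# A short proof of Pankov's theorem on base subsets of polar Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pankov proved that a bijection of a polar Grassmannian which maps base subsets to base subsets is a collineation, and that it comes from a collineation of the polar space except in the triality case. We give a short proof using only the basic properties of polar spaces. It needs no classification of maximal inexact subsets and quotes no Chow-type theorem.

## 1. Introduction

Let $\Pi$ be a polar space of finite rank $n\ge 3$ whose lines have at least three points. Either every $(n-2)$-dimensional singular subspace lies in at least three maximal ones (*type C*), or every such subspace lies in exactly two (*type D*).

Let $\mathcal G_k$ be the set of singular subspaces of projective dimension $k$. It is the point set of the Grassmann space $\mathfrak G_k$. The lines of $\mathfrak G_k$ are the sets $\{x\in\mathcal G_k: S\subset x\subset U\}$, where $S\subset U$ are singular subspaces of dimensions $k-1$ and $k+1$. For $k=n-1$ the subspace $U$ is omitted. In particular $\mathfrak G_0=\Pi$.

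A *frame*, or *base*, is a set $B$ of $2n$ points in which each point $p$ is non-collinear with exactly one other point, its *opposite* $-p$. The elements of $\mathcal G_k$ spanned by points of $B$ form the *base subset* of $B$.

**Theorem (Pankov [2, Theorem 1]).** *Let $0\le k\le n-1$, and let $f$ be a bijection of $\mathcal G_k$ that maps base subsets to base subsets. Then $f$ is a collineation of $\mathfrak G_k$. It is induced by a collineation of $\Pi$, except possibly when $\Pi$ has type D, $n=4$ and $k=1$.*

Nothing is assumed about the images of base subsets under $f^{-1}$.

### Previous work

The symplectic case is proved in [3] and the general case in [2]. The treatment in Pankov's book [4, §3.6] follows the same plan, and I know of no other proof. That proof has four stages.

1. It classifies the maximal *inexact* subsets of a base subset, meaning those contained in a second base subset [2, Propositions 2–4].
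2. It shows that $f$ respects the two resulting types [2, Lemma 1].
3. It recognizes collinearity and weak adjacency by separate arguments about the complements of these subsets [2, Lemmas 2–5].
4. It applies the rigidity theorems of Chow [1] and of Pankov, Prażmowski and Żynel [5], for both of these relations.

Parts of the first two stages are quoted from [3].

### What is new

The contribution is a simpler proof. We keep Pankov's idea of counting distinguished subsets that contain two given elements, and make three changes.

* We use only the differences $A\setminus A'$ of base subsets that have the *least cardinality*. By symmetry, we need not know in general which these are, or whether $f$ respects their types. One short lemma then replaces the first two stages.
* A single exact formula replaces the third stage, for all $k$ and both types. The triality exception appears as the equality case of an inequality.
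* The formula gives weak adjacency directly, also in type D. The rigidity theorem for collinearity is therefore unnecessary, and the one for weak adjacency has a short proof, which we include.

Sections 2–6 contain the whole proof. Section 7 applies the same count to half-spin Grassmannians.

## 2. Frames

Write $p\perp q$ if the points $p,q$ are equal or collinear. The *rank* of a singular subspace, written $\operatorname{rk}$, is its dimension plus one. Put
$$m=k+1,\qquad r=n-m.$$
Call $x,y\in\mathcal G_k$ *adjacent* if $\operatorname{rk}(x\cap y)\ge m-1$. This is the weak adjacency of [2], with equality allowed. For $m<n$, distinct $x,y$ are collinear in $\mathfrak G_k$ exactly when they are adjacent and $x\perp y$.

We use the following standard facts [6, Chapter 7].

* Pairwise collinear points span a singular subspace. Singular subspaces are projective spaces, and the maximal ones have rank $n$.
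* Each $p^\perp$ is a subspace, and it meets every singular subspace in codimension at most one.
* Any two singular subspaces are spanned by subsets of a common frame.

Let $B$ be a frame, and call $X\subset B$ *admissible* if it contains no opposite pair. For such $X$ and $p\in X$, the subspace $(-p)^\perp$ contains $X\setminus\{p\}$ but not $p$. So $X$ is independent, and $\langle X\rangle\cap(-p)^\perp=\langle X\setminus\{p\}\rangle$. Hence, for admissible $X,Y$,
$$\langle X\rangle\cap\langle Y\rangle=\langle X\cap Y\rangle,\qquad
\langle X\rangle\cap\langle Y\rangle^\perp=\langle X\setminus(-Y)\rangle. \tag{1}$$
The base subset $A$ of $B$ is thus a copy of the set of admissible $m$-subsets of $B$. It determines $B$, because the points of $B$ are exactly the one-point intersections of subfamilies of $A$.

For each $p\in B$, the type of $\Pi$ has the following consequence.

* **(C)** In type C, there is a point $u\notin B$ such that replacing either $p$ or $-p$ by $u$ gives a frame.
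* **(D)** In type D, the only frame containing $B\setminus\{\pm p\}$ is $B$.

To see this, write $B\setminus\{\pm p\}=X\cup(-X)$ with $X$ admissible, and put $L=(X\cup(-X))^\perp$. A maximal singular subspace $M\supset X$ meets $L$ in $M\cap(-X)^\perp$. This intersection has codimension at most $n-1$ in $M$, and by (1) it misses the hyperplane $\langle X\rangle$. It is therefore a single point. So the points $u\in L$ are pairwise non-collinear and correspond bijectively to the maximal singular subspaces $\langle X,u\rangle$ containing $X$. This gives (C) and (D).

## 3. The smallest differences of base subsets

Let $A$ be the base subset of $B$. For $x\in A$ and $p\in B$, put
$$x(p)=\begin{cases}1&\text{if }p\in x,\\-1&\text{if }-p\in x,\\0&\text{otherwise.}\end{cases}$$
Thus $x(p)\ge0$ if and only if $p\in x^\perp$. For $p,q\in B$ with $q\ne\pm p$, define
$$H_p=\{x\in A:x(p)>0\},\qquad H_{p,q}=\{x\in A:x(p)+x(q)>0\}.$$
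The *halves* of $A$ are the sets $H_{p,q}$ and, in type C only, the sets $H_p$. A *difference* of $A$ is a set $A\setminus A'$, where $A'\ne A$ is a base subset.

The next lemma is a concrete form of two facts about thick spherical buildings: distinct apartments meet inside a half-apartment, and each half-apartment lies in a second apartment. The halves, and the changes of frame in the proof, also appear in [2].

**Lemma 1.** *Every difference contains a half, and every half contains a difference.*

*Proof.* Let $A'\ne A$ be a base subset, with frame $B'$. Let $\mathcal K$ be the family of singular subspaces spanned both by a subset of $B$ and by a subset of $B'$. It contains $A\cap A'$. By (1), if $S,T\in\mathcal K$, then $S\cap T$ and $S\cap T^\perp$ belong to $\mathcal K$.

Suppose that some $p\in B\setminus B'$ lies in a member of $\mathcal K$, and let $S$ be a minimal member containing $p$. Since $p\notin B'$, the subspace $S$ contains another point $q\in B$. For $x\in A\cap A'$, minimality gives
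$$p\in x\Rightarrow q\in x,\qquad p\in x^\perp\Rightarrow q\in x^\perp.$$
That is, $x(p)\le x(q)$. Hence $H_{p,-q}\subset A\setminus A'$.

Otherwise, $x(p)\le0$ for all $x\in A\cap A'$ and all $p$ in the non-empty set $B\setminus B'$. In type C this gives a half $H_p\subset A\setminus A'$. In type D, by (D), the set $B\setminus B'$ contains points $p$ and $q\ne\pm p$, and then $H_{p,q}\subset A\setminus A'$.

For the second assertion, we need a frame $B'\neq B$ whose base subset contains every element of $A$ outside the given half. For $H_p$, replace $p$ using (C).

For $H_{p,q}$, choose a third point $p'$ on the line $\langle p,-q\rangle$. It is collinear with neither $q$ nor $-p$, so it is collinear with a third point $q'$ of the line $\langle q,-p\rangle$. Replacing $p,q$ by $p',q'$ gives a frame $B'$, in which $p'$ is opposite $-p$ and $q'$ is opposite $-q$. Let $x\in A\setminus H_{p,q}$. If $p\in x$, then $-q\in x$; and if $q\in x$, then $-p\in x$. So $x$ is spanned by points of $B'$. ∎

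Let $\mathcal H(A)$ be the family of halves of least cardinality. For $x,y\in A$, let $N_A(x,y)$ be the number of members of $\mathcal H(A)$ that contain both $x$ and $y$.

**Lemma 2.** *If $f$ is as in the Theorem, then $N_{f(A)}(f(x),f(y))=N_A(x,y)$.*

*Proof.* By Lemma 1, $\mathcal H(A)$ is also the family of differences of least cardinality. Neither this cardinality nor the finite number $|\mathcal H(A)|$ depends on $A$, since a bijection of frames that respects opposite pairs matches their halves. As $f(A\setminus A')=f(A)\setminus f(A')$, the map $f$ sends $\mathcal H(A)$ injectively into $\mathcal H(f(A))$, and hence onto it. ∎

## 4. One count

Fix $x,y\in A$. Let $a=\operatorname{rk}(x\cap y)$, and let $c$ be the number of opposite pairs of $B$ that meet $x$ but not $y$. Each of $x,y$ meets $m$ pairs. So $c$ pairs meet $y$ but not $x$, and $r-c$ pairs meet neither. In particular,
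$$c\le r,\qquad c\le m-a. \tag{2}$$
The points $p\in B$ with $x(p),y(p)\ge 0$ are distributed as follows.

| $(x(p),y(p))$ | $(1,1)$ | $(1,0)$ | $(0,1)$ | $(0,0)$ |
|---|---|---|---|---|
| number of points | $a$ | $c$ | $c$ | $2(r-c)$ |

There are $a$ points $p$ with $x,y\in H_p$. We have $x,y\in H_{p,q}$ exactly when $p$ and $q$ both occur in the table and their two vectors have a sum with both entries positive. The number of such pairs $\{p,q\}$ is
$$F=\binom a2+2ra+c^2. \tag{3}$$

The permutations of $B$ that respect opposite pairs act on $A$. They are transitive on the labels $p$ and on the labels $\{p,q\}$. So $\mathcal H(A)$ consists of one or both of the orbits $\{H_p\}$ and $\{H_{p,q}\}$, and all sets in one orbit have equally many labels. Therefore
$$N_A(x,y)=\lambda a+\mu F, \tag{4}$$
where $\lambda,\mu\ge0$ are not both zero and depend only on $\Pi$ and $k$. In type D we have $\lambda=0$.

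**Lemma 3.** *Let $f$ be as in the Theorem.*

1. *Unless $\Pi$ has type D and $(n,k)=(4,1)$, the map $f$ preserves adjacency in both directions.*
2. *If $\Pi$ has type D and $k<n-1$, then $f$ preserves collinearity in $\mathfrak G_k$ in both directions.*

*Proof.* Any two elements $x,y$ lie in a base subset $A$. By Lemma 2, it suffices to recognize each relation from $N_A(x,y)$. Put
$$F_0=\binom{m-1}2+2r(m-1).$$
If $x,y$ are adjacent, then $F\ge F_0$. If they are not, then $a\le m-2$, and (2) gives
$$2ra+c^2\le 2ra+r(m-a)=r(m+a)\le 2r(m-1).$$
So $F\le F_0$. Equality requires $\binom a2=\binom{m-1}2$, hence $m=2$ and $a=0$. It then requires $c^2=2r$ with $c\le2$ and $r\ge1$, hence $r=2$ and $n=4$.

By (4), adjacency is therefore equivalent to
$$N_A(x,y)\ge\lambda(m-1)+\mu F_0,$$
unless $(n,m)=(4,2)$ and $\lambda=0$. For $(n,m)=(4,2)$ we have $|H_p|=6<9=|H_{p,q}|$, so $\lambda>0$ in type C. This proves assertion 1.

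If $a=m-1$, then $F=F_0+1$ when $x\perp y$, and $F=F_0$ otherwise. So in the situation of assertion 2, distinct $x,y$ are collinear exactly when $N_A(x,y)>\mu F_0$. ∎

## 5. From adjacency to points

The following statement goes back to Chow [1] for $k=n-1$ and to [5] for smaller $k$. We prove it by Chow's method of descending through stars, without classifying the maximal cliques.

**Lemma 4.** *For $1\le k\le n-1$, every bijection $f$ of $\mathcal G_k$ that preserves adjacency in both directions is induced by a collineation of $\Pi$.*

*Proof.* **Distance.** The distance from $x$ to $y$ in the adjacency graph is $m-\operatorname{rk}(x\cap y)$. Indeed, one step changes the rank of the intersection with $y$ by at most one. To increase that rank, take a common frame and a frame point $q\in y\setminus x$. Put $q$ into $x$ in place of $-q$ if $-q\in x$, and otherwise in place of any frame point of $x\setminus y$. It follows that $f$ preserves $\operatorname{rk}(x\cap y)$.

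**Stars.** For $S\in\mathcal G_{k-1}$, the *star* $[S]=\{z\in\mathcal G_k:z\supset S\}$ is a clique. In a frame spanning $S$, choose an opposite pair $\pm p$ that misses $S$. Put $x=\langle S,p\rangle$ and $y=\langle S,-p\rangle$, so that $x\cap y=S$.

Every $z$ adjacent to both $x$ and $y$ contains $S$. Otherwise $z$ would contain points $u\in x\setminus S$ and $v\in y\setminus S$. Then $u\perp v$ would give $x=\langle S,u\rangle\perp\langle S,v\rangle=y$, which is false. Thus $[S]$ is exactly the set of elements adjacent to both $x$ and $y$. In particular, every star is a maximal clique.

The clique $f([S])$ consists of all elements adjacent to both $f(x)$ and $f(y)$. So it contains the star $[f(x)\cap f(y)]$, and equals it by maximality. The same argument applies to $f^{-1}$. Hence there is a bijection $g$ of $\mathcal G_{k-1}$ such that
$$S\subset x\iff g(S)\subset f(x)\qquad(S\in\mathcal G_{k-1},\ x\in\mathcal G_k). \tag{5}$$

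**Induction.** If $k=1$, then (5) says that $g$ is a collineation inducing $f$. Let $k>1$. For $S,T\in\mathcal G_{k-1}$ we have
$$\operatorname{rk}(S\cap T)=\min\{\operatorname{rk}(x\cap y):x\in[S],\ y\in[T]\}.$$
To attain the minimum, work in a common frame. Some opposite pair misses $S$, and one of its points lies outside $T$. Adding this point to $S$ gives $x\in[S]$ with $x\cap T=S\cap T$. In the same way, extend $T$ to $y\in[T]$ without enlarging its intersection with $x$.

So $g$ preserves ranks of intersections, and hence adjacency in both directions. By induction, $g$ is induced by a collineation of $\Pi$. By (5), this collineation also induces $f$. ∎

## 6. Proof of the Theorem

Suppose that $k\ge1$ and we are not in the exceptional case. By Lemmas 3 and 4, $f$ is induced by a collineation of $\Pi$, so it is a collineation of $\mathfrak G_k$. Two cases remain.

**The case $k=0$.** In type D, the map $f$ preserves $\perp$ in both directions by Lemma 3.

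In type C we use an observation from [2]. Take a frame $B$, a point $p\in B$, and $u$ as in (C). In the frame $f(B)$, the point $f(u)$ can replace either $v=f(p)$ or $w=f(-p)$. The first replacement gives $f(u)\not\perp -v$. The second shows that $f(u)$ is collinear with every point of $f(B)\setminus\{\pm w\}$. Since $v\ne w$, it follows that $w=-v$. So $f$ maps the opposite pairs of $B$ onto those of $f(B)$. Any two points lie in a frame, so again $f$ preserves $\perp$ in both directions.

It remains to recall that the line through collinear points $p,q$ is $\{p,q\}^{\perp\perp}$. The line is clearly contained in this set. If $t$ is off the line, take a frame spanning both the line and $t$; then $-t\in\{p,q\}^\perp$ and $t\not\perp -t$. Hence $f$ is a collineation.

**Type D with $n=4$ and $k=1$.** By Lemma 3, it suffices to describe the lines of $\mathfrak G_1$ in terms of collinearity. Let $x,y$ be distinct and collinear in $\mathfrak G_1$. They meet in a point $p$ and span a singular plane $\pi$. Let $Z$ be the set of elements collinear with or equal to each of $x,y$. It consists of the lines of $\pi$ and the lines through $p$ in $\pi^\perp$.

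Every line of $\pi$ through $p$ is collinear with or equal to each member of $Z$. Conversely, let $z$ have this property. It meets every line of $\pi$, so $z\subset\pi$. Since $n=4$, some member of $Z$ meets $\pi$ only in $p$, so $p\in z$. Thus the line of $\mathfrak G_1$ through $x,y$ is determined by collinearity, and $f$ is a collineation. ∎

## 7. Supplement: half-spin Grassmannians

Let $\Pi$ have type D and rank $n\ge4$, and let $\mathcal O$ be one of its two families of maximal singular subspaces. Two elements of $\mathcal O$ are collinear when their intersection has rank $n-2$. The base subsets of $\mathcal O$ are its intersections with the base subsets of $\mathcal G_{n-1}$. Each consists of the admissible $n$-subsets of a frame that differ from a fixed one in an even number of opposite pairs.

Such a base subset still determines its frame, and Lemmas 1 and 2 hold with the same proofs. The signed permutations with an even number of sign changes preserve the base subset and are transitive on the labels $\{p,q\}$. Here $r=c=0$, so (4) becomes
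$$N_A(x,y)=\mu\binom a2,\qquad \mu>0.$$
Since $n-2\ge2$, this number detects whether $a=n-2$. So a bijection of $\mathcal O$ that maps base subsets to base subsets preserves collinearity in both directions.

One now concludes as in [2], by Chow's theorem for half-spin spaces ([1]; see [4, §3.5]): a bijection of $\mathcal O$ that preserves collinearity in both directions is a collineation, and for $n\ge5$ it is induced by a collineation of $\Pi$. This recovers the companion result [2, Theorem 2]. For $n=4$, that statement must allow the additional collineations arising from triality, as noted in [4, §3.6]. Chow's theorem is quoted only for this supplement.
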